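# Edge-degree majorization and a sharp Brouwer inequality for simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Song and Fan proved that the top up-Laplacian spectrum of an $r$-dimensional complex is majorized by the conjugate degree sequence of its $(r-1)$-faces. We prove the stronger statement with edges in place of $(r-1)$-faces, after the normalization forced by the trace. This is the lowest possible face dimension, because the statement for vertices is the Duval–Reiner conjecture, which is false. We show that this conjecture nevertheless holds within a factor $3/2$ in every dimension. We also prove Lew's higher-dimensional Brouwer conjecture, with its equality cases, for every index above an absolute constant.

## 1. Known and new results

Let $K$ be a finite simplicial complex of dimension $r\ge2$. Let $\mathcal F$ be its set of $r$-faces, and put $f=|\mathcal F|$. Let $\boldsymbol\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be the spectrum of the up-Laplacian $\partial_r\partial_r^{\top}$, padded with zeros, and put $s_\ell=\lambda_1+\dots+\lambda_\ell$.

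The *degree* $d_\sigma$ of a face $\sigma$ is the number of $r$-faces containing it. Let $\mathbf d_i^\top$ be the conjugate of the degree sequence of the $i$-faces, and define
$$
\mathbf c_i=\frac{r+1}{\binom{r+1}{i+1}}\,\mathbf d_i^\top,\qquad
D^{(i)}_\ell=\frac{r+1}{\binom{r+1}{i+1}}\sum_{\dim\sigma=i}\min\{d_\sigma,\ell\}.
$$
Thus $D_\ell^{(i)}$ is the $\ell$-th partial sum of $\mathbf c_i$. Both $\boldsymbol\lambda$ and $\mathbf c_i$ have total sum $(r+1)f$. So the majorization $\boldsymbol\lambda\preccurlyeq\mathbf c_i$ means that $s_\ell\le D^{(i)}_\ell$ for all $\ell$. Note that $\mathbf c_0=\mathbf d_0^\top$ and $\mathbf c_{r-1}=\mathbf d_{r-1}^\top$.

### Degree majorization

For graphs, $\boldsymbol\lambda\preccurlyeq\mathbf c_0$ is the Grone–Merris conjecture, proved by Bai [1]. Duval and Reiner [4] conjectured it in all dimensions. The inequality $s_\ell\le D_\ell^{(0)}$ is known for $\ell\le4$ [4, 7, 8] and for $(r+1)$-partite complexes [10]. However, Zhang, Song and Fan [11] and Huang [8] showed that it fails in every dimension $r\ge2$.

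The best general majorization I know of is the main theorem of Zhang, Song and Fan [11, Theorem 1.3]:
$$
\boldsymbol\lambda\preccurlyeq\mathbf c_{r-1}.
$$
Han and Lu [6] determined its equality cases. We strengthen it as follows.

**Theorem 1.** *For every complex of dimension $r\ge2$,*
$$
\boldsymbol\lambda\ \preccurlyeq\ \tfrac2r\,\mathbf d_1^\top=\mathbf c_1,
\qquad\text{and}\qquad
\mathbf c_0\preccurlyeq\mathbf c_1\preccurlyeq\cdots\preccurlyeq\mathbf c_{r-1}.
$$
*More precisely, for every set $H$ of edges and every $\ell\ge1$,*
$$
\frac r2\,s_\ell\le \ell\,\max_{F\in\mathcal F}\bigl|\{e\in H:e\cap F\ne\emptyset\}\bigr|+\sum_{e\notin H}d_e. \tag{1}
$$
*For $r=2$, where $\mathbf c_1=\mathbf c_{r-1}$, we also have $\boldsymbol\lambda\preccurlyeq\frac13\mathbf c_0+\frac23\mathbf c_1$.*

Together with the known counterexamples, this shows that $\boldsymbol\lambda\preccurlyeq\mathbf c_i$ holds for all $r$-dimensional complexes **if and only if $i\ge1$**.

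Vertex degrees still control the spectrum up to absolute constants.

**Theorem 2.** *For every $\ell\ge1$,*
$$
s_\ell\le\sum_v\min\{d_v,2\ell\},\qquad
s_\ell\le\sum_v\min\{2d_v,\ell\},\qquad
s_\ell\le\frac32D^{(0)}_\ell-\frac{r+1}2\min\{\ell,f\}.
$$

For comparison, take the complete $r$-complex on $n$ vertices and $\ell\le n-r$. The bound of [11] is $\ell\binom nr$, whereas $D^{(1)}_\ell=\ell n(n-1)/r$. The second bound of Theorem 2 gives the exact value $\ell n$.

### Brouwer-type bounds

Kothari and Tudose [9] proved Brouwer's conjecture: every graph $\Gamma$ satisfies
$$
s_\ell(\Gamma)\le|E(\Gamma)|+\binom{\ell+1}2. \tag{2}
$$
For $1\le\ell<|V(\Gamma)|$, equality holds exactly when $\Gamma$ is a threshold graph with clique number $\ell+1$ [2, 3].

Lew [10] conjectured that every $r$-dimensional complex satisfies
$$
s_\ell\le f+\binom\ell2+r\ell. \tag{3}
$$
He proved $s_\ell\le f+\binom{(r+1)\ell}2$. The second main theorem of [11] is $s_\ell\le\frac{r+1}2f+\frac{f_{r-2}}r\binom{\ell+1}2$, where $f_{r-2}$ counts the $(r-2)$-faces.

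**Theorem 3.** *Let $K$ have any dimension $r\ge2$.*

*(a) For every $\ell\ge1$ we have $s_\ell\le f+r\ell+290\ell^2$.*

*(b) For every $\ell\ge10^{10}$, inequality (3) holds. Equality holds if and only if $\mathcal F=\{\eta\cup e:e\in E(\Gamma)\}$, where $|\eta|=r-1$ and $\Gamma$ is a threshold graph with clique number $\ell+1$ whose vertices lie outside $\eta$.*

In particular, (3) holds for all $K$, $r$ and $\ell$ up to one absolute additive constant. The exact inequality (3) for $\ell<10^{10}$ is not proved here, and the numerical constants have not been optimized.

Theorems 1 and 2 follow from one elementary trace inequality, Lemma 4. Bai's theorem is used only for the last sentence of Theorem 1. Theorem 3(b) uses (2) and its equality case.

## 2. Preliminaries

Put $m=r+1$. Take the vertex set to be $V=\{1,\dots,n\}$, adding an unused vertex if necessary so that $n>m$. For symmetric matrices write $\langle P,Q\rangle=\operatorname{tr}(PQ)$. For a family $X$ of $m$-sets, write $X_\sigma=\{F\in X:\sigma\subseteq F\}$. The matrix facts in this section and Lemma 4 hold for any set size $m$ with $1\le m<n$.

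For $U\subseteq V$, define a partial boundary map on $\mathbb R^X$ by
$$
\partial_U[F]=\sum_{v\in F\cap U}(-1)^{|\{w\in F:\,w<v\}|}\,[F\setminus\{v\}].
$$
Then $\partial_V$ is the usual boundary map. Call $F$ and $G$ *adjacent*, or *neighbours*, if $F\triangle G=\{u,v\}$ has two elements. We have
$$
\partial_V^\top\partial_V=mI+A,
$$
where $A_{FG}=0$ unless $F,G$ are adjacent, in which case
$$
A_{FG}=(-1)^{|\{w\in F\cap G\,:\ w\text{ lies between }u\text{ and }v\}|}. \tag{4}
$$
The matrix $A$ of a subfamily $Y$ is the principal submatrix $A[Y]$.

**Complements.** Put $F^c=V\setminus F$ and $\chi_F=(-1)^{\sum_{w\in F}w}$. Each of the $|u-v|-1$ integers between $u$ and $v$ lies in exactly one of $F\cap G$ and $F^c\cap G^c$. Hence
$$
A_{F^cG^c}=-\chi_F\chi_GA_{FG}. \tag{5}
$$
Let $A_U$ retain only the entries of $A$ with $F\triangle G\subseteq U$. Then
$$
\partial_U^\top\partial_U=\operatorname{diag}(|F\cap U|)+A_U,
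\qquad
A_U\preceq\operatorname{diag}(|U\setminus F|). \tag{6}
$$
The identity is immediate. The inequality follows from (5) and the identity applied to the family of complements.

**Links.** Suppose every member of $X$ contains $\eta$. By (4), deleting $\eta$ from all members multiplies $A_{FG}$ by $\psi_F\psi_G$, where
$$
\psi_F=(-1)^{|\{(w,x)\in\eta\times(F\setminus\eta)\,:\,w<x\}|}.
$$
So this deletion preserves the spectrum of $A$.

**The spectral projection.** For $X=\mathcal F$, the matrix $mI+A$ has the same nonzero eigenvalues as the up-Laplacian. If $\ell\le f$, there is therefore an orthogonal projection $Q$ of rank $\ell$ on $\mathbb R^{\mathcal F}$ with
$$
s_\ell=m\ell+\langle Q,A\rangle. \tag{7}
$$
If $\ell>f$, then $s_\ell=s_f=mf$. In that case the bounds on $s_\ell$ in Theorems 1 and 2 follow from those at $\ell=f$, and the bounds in Theorem 3 are strict. So we assume $\ell\le f$ when bounding $s_\ell$.

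## 3. A trace inequality

**Lemma 4.** *Let $X$ be a family of $m$-sets and let $S\subseteq V$. Let $Q$ be a symmetric matrix on $\mathbb R^X$ with $0\preceq Q\preceq I$ and diagonal entries $q_F$. Put*
$$
h=\sum_{F\in X}|S\setminus F|\,q_F,\qquad p=\sum_{F\in X}|F\setminus S|\,(1-q_F).
$$
*Then $\langle Q,A\rangle\le h+p+\min\{h,p\}$.*

*Proof.* Put $T=V\setminus S$ and $E=\partial_S^\top\partial_T$. Then $A=A_S+A_T+E+E^\top$. By (6),
$$
\langle Q,A_S\rangle\le h. \tag{8}
$$

The matrix $\partial_T^\top\partial_T$ is block diagonal when the members of $X$ are grouped by the value of $F\cap S$. Choose an orthonormal eigenbasis $(y_i)$ for it in which each $y_i$ is supported on a single block, say $\{F:F\cap S=S_i\}$. Put
$$
\theta_i=\|\partial_Ty_i\|^2,\qquad h_i=|S\setminus S_i|,\qquad \pi_i=y_i^\top Qy_i\in[0,1].
$$
Taking traces block by block gives
$$
\sum_i\theta_i=\sum_F|F\cap T|,\qquad
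\sum_ih_i\pi_i=h,\qquad
\langle Q,A_T\rangle=\sum_i\theta_i\pi_i-\sum_F|F\cap T|\,q_F. \tag{9}
$$

The vector $w=\partial_Ty_i$ is supported on sets $\tau$ with $\tau\cap S=S_i$. Hence $(\partial_S^\top w)_F=0$ unless $F\cap S=S_i\cup\{u\}$ for some $u\in S\setminus S_i$. In that case the coordinate is the single term $\pm w_{F\setminus\{u\}}$. It follows that
$$
Ey_i\perp y_i,\qquad \|Ey_i\|^2\le h_i\theta_i.
$$
Since $Q^2\preceq Q$, we also have $\|Qy_i-\pi_iy_i\|^2\le\pi_i(1-\pi_i)$. Therefore
$$
2\,y_i^\top QEy_i=2\,(Qy_i-\pi_iy_i)^\top Ey_i
\le2\sqrt{\pi_i(1-\pi_i)h_i\theta_i}
\le\theta_i(1-\pi_i)+h_i\pi_i.
$$
Summing over $i$ and using (9) gives $\langle Q,A_T+E+E^\top\rangle\le p+h$. With (8), this yields
$$
\langle Q,A\rangle\le2h+p. \tag{10}
$$

Now apply (10) to the family of complements, the set $T$, and the matrix $\chi(I-Q)\chi$, where $\chi=\operatorname{diag}(\chi_F)$. By (5) and $\operatorname{tr}A=0$, the left side is unchanged, while $h$ and $p$ are interchanged. Thus $\langle Q,A\rangle\le h+2p$ as well. ∎

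## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Take $Q$ as in (7). We localize at vertices in the manner of Garland [5]. The proof in [11] localizes at $(r-2)$-faces instead. Adjacent $r$-faces share exactly $r$ vertices, so
$$
r\langle Q,A\rangle=\sum_{w\in V}\bigl\langle Q[\mathcal F_w],A[\mathcal F_w]\bigr\rangle.
$$
Apply (10) to the term indexed by $w$, using the set $S_w=\{w\}\cup\{v:vw\in H\}$.

Let $a_F$ count the edges of $H$ contained in $F$, and let $b_F$ count those with exactly one end in $F$. Then
$$
\sum_{w\in F}|S_w\setminus F|=b_F,\qquad \sum_{w\in F}|F\setminus S_w|=rm-2a_F.
$$
Hence
$$
r\langle Q,A\rangle\le\sum_F\bigl(2b_Fq_F+(rm-2a_F)(1-q_F)\bigr).
$$
Adding $rm\ell=rm\sum_Fq_F$ gives
$$
rs_\ell\le2\sum_F(a_F+b_F)\,q_F+\sum_F(rm-2a_F).
$$
Here $a_F+b_F$ is the number of edges of $H$ meeting $F$, and the last sum equals $2\sum_{e\notin H}d_e$. This proves (1). Taking $H=\{e:d_e>\ell\}$ and bounding the maximum in (1) by $|H|$ gives $s_\ell\le D^{(1)}_\ell$.

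For the chain of majorizations, let $|\sigma|=j<m$ and $d_\sigma>0$. Since $d_{\sigma\cup\{v\}}\le d_\sigma$,
$$
\sum_{v\notin\sigma}\min\{d_{\sigma\cup\{v\}},\ell\}
\ge\frac{\min\{d_\sigma,\ell\}}{d_\sigma}\sum_{v\notin\sigma}d_{\sigma\cup\{v\}}
=(m-j)\min\{d_\sigma,\ell\}.
$$
Sum over $\sigma$ and use $(j+1)\binom m{j+1}=(m-j)\binom mj$. This gives $D_\ell^{(j-1)}\le D_\ell^{(j)}$.

Finally, let $r=2$. The up-Laplacians of the families $\mathcal F_v$ sum to three times that of $\mathcal F$. Ky Fan's inequality therefore gives $3s_\ell\le\sum_vs_\ell(\mathcal F_v)$. Let $\Gamma_v$ be the link graph of $v$. By the remark on links and Bai's theorem,
$$
s_\ell(\mathcal F_v)=\min\{d_v,\ell\}+s_\ell(\Gamma_v)\le\min\{d_v,\ell\}+\sum_{u\ne v}\min\{d_{uv},\ell\}.
$$
Thus $3s_\ell\le D^{(0)}_\ell+2D^{(1)}_\ell$. ∎

*Proof of Theorem 2.* Apply Lemma 4 to $\mathcal F$ and the projection in (7). Since $|S\setminus F|-|F\setminus S|=|S|-m$, we have
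$$
m\ell+h+p=\ell|S|+\sum_{v\notin S}d_v.
$$
Consequently
$$
s_\ell\le\ell|S|+\sum_{v\notin S}d_v+\min\{h,p\}.
$$
For the first bound, use $h\le\ell|S|$ and $S=\{v:d_v>2\ell\}$. For the second, use $p\le\sum_{v\notin S}d_v$ and $S=\{v:2d_v>\ell\}$. For the third, take $S=\{v:d_v>\ell\}$ and use
$$
\min\{h,p\}\le\tfrac12(h+p)=\tfrac12\bigl(D_\ell^{(0)}-m\ell\bigr).\qquad∎
$$

## 5. Proof of Theorem 3

Fix the projection $Q$ in (7). For $X,Y\subseteq\mathcal F$, define
$$
\mu(X)=\sum_{F\in X}q_F,\qquad
\kappa(X,Y)=\sum_{F\in X,\,G\in Y}A_{FG}Q_{FG},\qquad
\varepsilon(X)=\mu(X)+\kappa(X,X)-|X|.
$$
We call $\mu(X)$ the *mass* of $X$. We have
$$
\mu(\mathcal F)=\ell,\qquad \varepsilon(\mathcal F)=s_\ell-f-r\ell.
$$
For disjoint $X,Y$ we have $\varepsilon(X\cup Y)=\varepsilon(X)+\varepsilon(Y)+2\kappa(X,Y)$. We shall repeatedly use
$$
|Q_{FG}|\le\sqrt{q_Fq_G},\qquad \sum_{G\in W}|Q_{FG}|\le\sqrt{|W|\,q_F}. \tag{11}
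$$
The second inequality follows from $\sum_GQ_{FG}^2=q_F$.

We will prove $\varepsilon(X)\le\frac{\ell-1}2\mu(X)$ by induction on $|X|$. Each step removes a piece of large mass in which every remaining set has few neighbours.

### 5.1 Adjacency

The distance between two $m$-sets is $|F\setminus G|$. Let $\mathcal B(F)$ be the ball of radius $3$ about $F$.

A *line* is either the family of all $m$-sets containing a given $(m-1)$-set, or the family of all $m$-subsets of a given $(m+1)$-set. Distinct members of a line are adjacent. Complementation exchanges the two kinds of line.

- **(J1)** A set at distance $j$ from $F$ has exactly $j^2$ neighbours at distance $j-1$ from $F$. In particular, two sets at distance $2$ have four common neighbours, and a set outside $\mathcal B(F)$ has at most $16$ neighbours in $\mathcal B(F)$.
- **(J2)** A common neighbour of adjacent sets $F,G$ contains $F\cap G$ or is contained in $F\cup G$. So it lies on one of the two lines through $F$ and $G$.
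- **(J3)** A set outside a line has at most two neighbours on it. Indeed, if $G\not\supseteq\tau$ is adjacent to $\tau\cup\{x\}$, then $x$ lies in the two-element set $G\setminus\tau$. For the other kind of line, take complements.
- **(J4)** If $|\eta|=m-2$ and $F\not\supseteq\eta$, then $F$ has at most three neighbours containing $\eta$. Such a neighbour must add the unique element of $\eta\setminus F$ and drop one of the three elements of $F\setminus\eta$.
- **(J5)** For each line there are signs $\omega,x_F\in\{\pm1\}$ such that $A_{FG}=\omega x_Fx_G$ for distinct members $F,G$. This follows from the definition of $A$ for the first kind of line, and from (5) for the second.

### 5.2 A gluing lemma

Put $M(X)=\max_{F\in X}\mu(X\cap\mathcal B(F))$ and $M(\emptyset)=0$. Write $t_+=\max\{t,0\}$.

**Lemma 5.** *Let $X\subseteq\mathcal F$ and $M\ge\max\{1,M(X)\}$.*

*(a) We have $\varepsilon(X)\le290M\mu(X)$.*

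*(b) Let $Y\subseteq\mathcal F\setminus X$ satisfy $\mu(Y)\le M$. If each member of $X$ has at most $16$ neighbours in $Y$, then*
$$
\varepsilon(X\cup Y)\le\varepsilon(Y)+\varepsilon(X)_++600\sqrt M\,\mu(X).
$$

*Proof.* As long as some line meets the remaining part of $X$ in mass at least $1/8$, remove that whole intersection. This produces lines $\Lambda_1,\dots,\Lambda_t$, disjoint *clusters* $X_i\subseteq\Lambda_i$, and a remainder $X_0$. Put $\mu_i=\mu(X_i)$. By construction:

- $\mu_i\ge1/8$ for $i\ge1$;
- $\Lambda_i$ is disjoint from $X_0$ and from all later clusters;
- every line meets $X_0$ in mass less than $1/8$.

For $i\ge1$, let $z_i$ be the vector equal to the signs $x_F$ of (J5) on $X_i$ and zero elsewhere. Put
$$
\delta_i=\|(I-Q)z_i\|^2=|X_i|-z_i^\top Qz_i,\qquad \Delta=|X_0|+\sum_{i\ge1}\delta_i.
$$
Since $\kappa(X_i,X_i)=\pm(z_i^\top Qz_i-\mu_i)$, we have
$$
\varepsilon(X_i)\le2\mu_i-\delta_i. \tag{12}
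$$

*Step 1: one cluster and another set.* Let $i\ge1$ and $W\subseteq\mathcal F\setminus X_i$. Suppose each member of $X_i$ has at most $D$ neighbours in $W$. We claim that
$$
|\kappa(X_i,W)|\le\sqrt{D\delta_i}+\sqrt{2D\mu_i\mu(W)}
\le\sqrt{8D\delta_i\mu_i}+4\mu_i\sqrt{D\mu(W)}. \tag{13}
$$

Every member of $W\cap\Lambda_i$ is adjacent to every member of $X_i$, so $|W\cap\Lambda_i|\le D$. Each $G\in W\cap\Lambda_i$ contributes $\pm(Qz_i)_G=\mp((I-Q)z_i)_G$ to $\kappa(X_i,W)$. These contributions total at most $\sqrt{D\delta_i}$ in absolute value.

Among the adjacent pairs $(F,G)\in X_i\times(W\setminus\Lambda_i)$, each $F$ occurs at most $D$ times, and each $G$ at most twice by (J3). By (11) and Cauchy–Schwarz, these pairs contribute at most $\sqrt{D\mu_i\cdot2\mu(W)}$. This proves the first inequality in (13). The second uses $8\mu_i\ge1$.

*Step 2: pairs of clusters.* Let $W_i$ be the union of those clusters $X_j$ with $1\le j<i$ that contain a neighbour of some member of $X_i$. Then $W_i\subseteq\mathcal B(F)$ for any $F\in X_i$. So $\mu(W_i)\le M$, and $W_i$ consists of at most $8M$ clusters. By (J3), we may take $D=16M$ in (13), and obtain
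$$
2\kappa(X_i,W_i)\le2\sqrt{128M\delta_i\mu_i}+32M\mu_i\le\tfrac12\delta_i+288M\mu_i.
$$
With (12), this gives
$$
\varepsilon(X_i)+2\kappa(X_i,W_i)\le290M\mu_i-\tfrac12\delta_i. \tag{14}
$$

*Step 3: the remainder.* For $F\in X_0$, let $n_F$ be the mass of its set of neighbours in $X_0$. Put $N=\sum_{F\in X_0}n_F$. Since $|Q_{FG}|\le(q_F+q_G)/2$, we have $\kappa(X_0,X_0)\le N$.

Expand $\sum_Fn_F^2$ as the sum of $q_Gq_{G'}$ over triples $(F,G,G')$ in $X_0$ with $G$ and $G'$ adjacent to $F$. For fixed $F,G$, the sets $G'$ equal or adjacent to $G$ lie on two lines by (J2), so they have total mass at most $1/4$. In every other triple, $G$ and $G'$ are at distance $2$, and there are at most four choices of $F$ by (J1). Hence
$$
\sum_Fn_F^2\le\tfrac14N+4M\mu_0.
$$
Summing $n_F\le\frac18+2n_F^2$ now gives $N\le\frac14|X_0|+16M\mu_0$.

For $F\in X_0$, every cluster containing a neighbour of $F$ lies in $\mathcal B(F)$. There are at most $8M$ such clusters, so $F$ has at most $16M$ neighbours in $X\setminus X_0$ by (J3). By (11),
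$$
2\kappa(X_0,X\setminus X_0)\le\sum_{F\in X_0}2\sqrt{16Mq_F}\le\tfrac14|X_0|+64M\mu_0.
$$
Therefore
$$
\varepsilon(X_0)+2\kappa(X_0,X\setminus X_0)\le81M\mu_0-\tfrac12|X_0|. \tag{15}
$$
The left sides of (14), for $i=1,\dots,t$, and of (15) add up to $\varepsilon(X)$. Thus
$$
\varepsilon(X)+\tfrac12\Delta\le290M\mu(X), \tag{16}
$$
which proves (a).

*Step 4: gluing.* By (11), $|\kappa(X_0,Y)|\le4\sqrt{|X_0|\mu_0}$. For the clusters, use (13) with $W=Y$ and $D=16$. Cauchy–Schwarz and then (16) give
$$
\begin{aligned}
2\kappa(X,Y)&\le2\sqrt{128\Delta\mu(X)}+32\sqrt M\,\mu(X)\\
&\le\frac{\Delta}{2\sqrt M}+288\sqrt M\,\mu(X)\\
&\le578\sqrt M\,\mu(X)-\frac{\varepsilon(X)}{\sqrt M}.
\end{aligned}
$$
Since $(1-M^{-1/2})\varepsilon(X)\le\varepsilon(X)_+$, part (b) follows. ∎

The choice $M=\ell$ is always admissible. With $X=\mathcal F$, Lemma 5(a) proves **Theorem 3(a)**.

### 5.3 Two kinds of pieces

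From now on, $\eta$ denotes a set of size $m-2$. Let $\beta(y)=\int_0^y\lfloor t\rfloor\,dt$. This function interpolates the values $\binom j2$ linearly. It is convex, and $\beta(y)\le y^2/2$.

**Lemma 6.** *If all members of $Y\subseteq\mathcal F$ contain $\eta$, then $\varepsilon(Y)\le\beta(\mu(Y))$.*

*Proof.* Deleting $\eta$ gives a graph with $|Y|$ edges, whose edge Laplacian has the same spectrum as $2I+A[Y]$. By (2), the $j$ largest eigenvalues of $I+A[Y]$ sum to at most $|Y|+\binom j2$, for $0\le j\le|Y|$.

The number $\varepsilon(Y)+|Y|=\langle Q[Y],I+A[Y]\rangle$ is a combination of the eigenvalues of $I+A[Y]$ with weights in $[0,1]$ of total $\mu(Y)$. Such a combination is largest when the weights fill the largest eigenvalues first. It is therefore at most $|Y|+\beta(\mu(Y))$. ∎

The counting of pairs in the next proof adapts an argument of Lew [10].

**Lemma 7.** *Suppose $Y\subseteq\mathcal F\cap\mathcal B(F_0)$ and $\mu(Y_\eta)\le\nu$ for all $\eta$. Then*
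$$
\varepsilon(Y)\le\bigl(1+6\nu+600\sqrt\ell\,\bigr)\mu(Y).
$$

*Proof.* Split $Y$ into layers by distance $j=0,1,2,3$ from $F_0$. By (J1), a member of a layer has at most nine neighbours in the earlier layers. Attach the layers successively, using Lemma 5(b) with $M=\ell$. It then suffices to prove $\varepsilon(Z)\le(1+6\nu)\mu(Z)$ for each layer $Z$. This is trivial for $j=0$, so let $j\ge1$.

Put $S=F_0$ and $T=V\setminus F_0$. Every $F\in Z$ has $|F\cap T|=|S\setminus F|=j$. On $Z$ we therefore have $A=A_S+A_T$, and (6) gives
$$
A\preceq jI+A_T=\partial_T^\top\partial_T.
$$

Let $\tau$ and $\tau'$ range over the $(m-1)$-sets with exactly $j-1$ elements in $T$. All other rows of $\partial_T$ vanish, and each $F\in Z$ contains exactly $j$ such sets. The row of $\partial_T$ indexed by $\tau$ is $\pm1$ on $Z_\tau$ and zero elsewhere. The largest eigenvalue of $Q[Z_\tau]$ is at most $\pi_\tau:=\min\{1,\mu(Z_\tau)\}$. Hence $\kappa(Z,Z)\le\sum_\tau|Z_\tau|\pi_\tau$, and
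$$
\varepsilon(Z)-\mu(Z)\le\sum_{F\in Z}\Bigl(\sum_{\tau\subset F}\pi_\tau-1\Bigr)
\le\frac12\sum_{F\in Z}\ \sum_{\substack{\tau,\tau'\subset F\\ \tau\ne\tau'}}\pi_\tau\pi_{\tau'}.
$$
The last step is Bonferroni's inequality $\sum_i a_i-\sum_{i<k}a_ia_k\le1$ for $a_i\in[0,1]$.

Each pair $\tau,\tau'$ determines $F=\tau\cup\tau'$. For fixed $\tau$, the set $\eta=\tau\cap\tau'$ arises by deleting an element of $\tau\cap T$, so there are at most two choices of $\eta$. For each choice, $\sum_{\tau'\supset\eta}\pi_{\tau'}\le2\mu(Z_\eta)\le2\nu$. Finally, $\sum_\tau\pi_\tau\le3\mu(Z)$. The last expression is therefore at most $\frac12\cdot3\mu(Z)\cdot4\nu=6\nu\mu(Z)$. ∎

### 5.4 Proof of Theorem 3(b)

Let $\ell\ge10^{10}$, so that $600\sqrt\ell\le0.006\,\ell$. Put $c=(\ell-1)/2$. We prove by induction on $|X|$ that
$$
\varepsilon(X)\le c\,\mu(X)\qquad\text{for all }X\subseteq\mathcal F. \tag{17}
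$$
For $X=\mathcal F$, this is (3). The case $X=\emptyset$ is trivial.

*Case 1: some $\eta$ has $y:=\mu(X_\eta)\ge\ell/20$.* Put $Y=X_\eta$ and $X'=X\setminus Y$. By (J4), Lemma 5(b) applies to $X'$ and $Y$ with $M=\ell$. Lemma 6, the induction hypothesis and $\mu(X')\le\ell-y$ give
$$
\varepsilon(X)\le c\,\mu(X)+g(y),\qquad g(y):=\beta(y)+0.006\,\ell(\ell-y)-cy.
$$
The function $g$ is convex, $g(\ell)=0$, and
$$
g(\ell/20)\le0.00125\,\ell^2+0.0057\,\ell^2-\ell(\ell-1)/40<0.
$$
So (17) holds, strictly unless $y=\ell$.

*Case 2: $\mu(X_\eta)<\ell/20$ for all $\eta$, and $M:=M(X)\ge\ell/600$.* Choose $Y=X\cap\mathcal B(F_0)$ of mass $M$, and put $X'=X\setminus Y$. Since $M(X')\le M$, (J1) shows that Lemma 5(b) applies with this $M$. We have $\sqrt M>4000$, so its error term satisfies
$$
600\sqrt M\,\mu(X')\le600\sqrt M\,\ell\le0.15\,\ell M.
$$
Lemma 7 and the induction hypothesis now give
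$$
\varepsilon(X)\le(1+0.3\,\ell+0.006\,\ell+0.15\,\ell)M+c\,\mu(X')<c\,\mu(X).
$$

*Case 3: $M(X)<\ell/600$.* Lemma 5(a) with $M=\ell/600$ gives $\varepsilon(X)\le\frac{29}{60}\ell\,\mu(X)$. This proves (17), strictly if $\mu(X)>0$.

The induction is complete.

*Equality.* Suppose equality holds in (3). Then $X=\mathcal F$ must fall under Case 1 with $y=\ell$. So $q_F=0$ for every $F\notin\mathcal F_\eta$, and the corresponding rows of $Q$ vanish. By Lemma 6,
$$
\binom\ell2=\varepsilon(\mathcal F)=\varepsilon(\mathcal F_\eta)-|\mathcal F\setminus\mathcal F_\eta|\le\binom\ell2-|\mathcal F\setminus\mathcal F_\eta|.
$$
Hence $\mathcal F=\{\eta\cup e:e\in E(\Gamma)\}$ for a graph $\Gamma$ on $V\setminus\eta$.

For such a family and $\ell\le f$, we have $s_\ell=s_\ell(\Gamma)+(r-1)\ell$. So equality in (3) is equivalent to equality in (2). Since $s_\ell(\Gamma)\le2|E(\Gamma)|$, equality in (2) forces $|E(\Gamma)|\ge\binom{\ell+1}2$. It therefore already implies $\ell\le f$ and $\ell<|V(\Gamma)|$. The characterization in [2, 3] now gives both directions of the equality statement. ∎
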